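\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prp}[subsubsection]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{Crl}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[subsubsection]{Definition}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}

\begin{document}

\title[The isomorphism problem for contragredient superalgebras]
{Root groupoid and the isomorphism problem for contragredient Lie
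superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two contragredient Lie superalgebras with indecomposable
symmetric Cartan matrices are isomorphic exactly when their Cartan data lie,
after renumbering, in one component of the root groupoid. We then show that
this classification cannot be made effective. Every recursively enumerable
equivalence relation on the integers is the isomorphism relation among the
superalgebras $\fg(A+nB)$ for suitable symmetric integer matrices $A$ and $B$.
In particular, there is a contragredient Lie superalgebra whose integer Cartan
matrices no algorithm can recognize. It is also undecidable whether a component
of the root groupoid carries a root Lie superalgebra.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Generalities}

\subsubsection{}
A Cartan datum $(A,p)$, that is, a complex square matrix with a parity function
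on its index set, defines a contragredient Lie superalgebra $\fg(A,p)$. This
paper is about how much of the datum the algebra remembers. By the conjugacy
theorem of Peterson and Kac~\cite{PK}, a symmetrizable Kac-Moody Lie algebra
determines its generalized Cartan matrix. For superalgebras this is false, since
an odd reflection changes the datum and keeps the algebra.

Gorelik, Hinich and Serganova~\cite{GHS} assembled such changes into the
{\sl root groupoid} $\cR$. Its connected components take the place of Dynkin
diagrams. The Lie superalgebras compatible with all arrows of a component are
called {\sl root algebras}, and \cite{GHS} poses the problem of describing them.

\subsubsection{}
Much is known for the {\sl fully reflectable} components, where every simple
root can always be reflected. Those with an isotropic root were listed by Hoyt
and Serganova~\cite{H,S}. Root bases are described in~\cite{S,GK}, and
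Bar-Sever~\cite{BS} proved the conjugacy of Cartan subalgebras in the affine
case. Root algebras are determined in~\cite{GHS} for the finite, affine and
symmetrizable types, and the recent theorem of Chen, Su and Yang~\cite{CSY}
covers all Kac-Moody Lie algebras.

We drop full reflectability. In the symmetric case the components still
classify the algebras. However, no algorithm can tell the components apart.

\subsection{Isomorphism theorem}

Call two symmetric Cartan data {\sl equivalent} if one is obtained from the
other by odd reflections, a renumbering of the indices and multiplication of
the matrix by a nonzero scalar. This means that, after renumbering, they occur
in one component of $\cR$.

\begin{ThmA}
Let $A$ and $A'$ be indecomposable symmetric complex matrices of size at least
two. Then $\fg(A,p)\cong\fg(A',p')$ if and only if $(A,p)$ and $(A',p')$ are
equivalent.
\end{ThmA}

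No integrality is assumed, and the isomorphism need not respect Cartan
subalgebras. If $p=0$ there are no odd reflections, so for Lie algebras the
criterion can be checked by inspection.

\subsection{Universality}

By Theorem~A, isomorphism is a recursively enumerable relation on
indecomposable symmetric integer data. Our main result says that it is as
complicated as such a relation can be. We write $\fg(A)$ for $\fg(A,p)$ when
all indices are odd.

\begin{ThmB}
Let $R$ be a recursively enumerable equivalence relation on $\bZ$. There exist
symmetric integer matrices $A,B$ such that all $A+nB$ are indecomposable and,
for $n,n'\in\bZ$,
$$
\fg(A+nB)\cong\fg(A+n'B)\quad\Longleftrightarrow\quad (n,n')\in R.
$$
\end{ThmB}

\begin{Crl}
\begin{itemize}
\item[1.] There is a symmetric integer matrix $A_*$ such that no algorithm
decides, for a symmetric integer matrix $A$ of the same size, whether
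$\fg(A)\cong\fg(A_*)$.
\item[2.] One can algorithmically assign to each finite group presentation a
symmetric integer matrix of a fixed size, so that two groups are isomorphic if
and only if the corresponding Lie superalgebras are.
\item[3.] No computable function of two equivalent integer data bounds the
number of odd reflections needed to connect them.
\end{itemize}
\end{Crl}

\subsection{Existence of root algebras}

A component of $\cR$ is {\sl admissible} if it carries at least one root
algebra. The criterion of admissibility found in~\cite{GHS} is a condition on
all Cartan data of the component. It cannot be turned into a finite test.

\begin{ThmC}
Let $E\subset\bZ$ be recursively enumerable. There exist integer matrices
$\hat A,\hat B$ and a parity function $p$ such that the component of
$(\hat A+n\hat B,p)$ is admissible if and only if $n\notin E$.
\end{ThmC}

Thus no description of the root algebras of an arbitrary component can be
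effective enough to say whether there are any.

\subsection{Comment on the methods}

For Theorem~A we compare two triangular decompositions using projections that
commute with the adjoint action up to finite rank, a device going back to
Tate~\cite{T}. We then use the relative position of two isotropic flags, as in
the Bruhat lemma. The last step, on root bases, follows
\cite[Prop.~5.9]{K} and~\cite{S,GK}.

For Theorems~B and~C we show that pairs of odd reflections play a version of
the numbers game of Mozes~\cite{Mo} in which a move is allowed only if a certain
number vanishes. In this game one can guess a solution of a Diophantine system,
check it, and then erase it. Erasing by running a computation backwards is an
idea of Bennett~\cite{Be}. The only deep input from logic is the theorem of
Davis, Putnam, Robinson and Matiyasevich~\cite{Ma}.

The matrices of Theorem~B are degenerate, and we do not know whether
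equivalence of nondegenerate ones is decidable. We do not treat Theorem~A for
nonsymmetrizable matrices.

\section{Setup}

\subsection{Contragredient superalgebras}

\subsubsection{}
The ground field is $\bC$. Let $X$ be a finite set, $A=(a_{xy})_{x,y\in X}$ and
$p:X\to\bZ_2$. Choose a space $\fh$ of dimension $2|X|-\rk A$ and linearly
independent families $a(x)\in\fh$, $b(x)\in\fh^*$ with
$\langle a(x),b(y)\rangle=a_{xy}$. Consider the Lie superalgebra generated by
the even abelian algebra $\fh$ and elements $e_x,f_x$ of parity $p(x)$ and
weights $b(x),-b(x)$, with $[e_x,f_y]=\delta_{xy}a(x)$. Its quotient by the
largest ideal meeting $\fh$ trivially is
$\fg=\fg(A,p)=\fn_-\oplus\fh\oplus\fn_+$.

The algebra $\fg$ is graded by $Q=\bigoplus\bZ b(x)$, with $\fg_0=\fh$. We
denote by $\Delta$ and $\Delta^+$ the sets of roots and of positive roots. The
sum of the $\fg_\gamma$ with $\gamma$ of height $k$ is denoted by $\fg_{[k]}$.
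It is finite dimensional. We put $\fg_{\ge k}=\bigoplus_{j\ge k}\fg_{[j]}$ and
$\fg_{>k}=\fg_{\ge k+1}$.

\subsubsection{}\label{sss:facts}
Let $A$ be symmetric and indecomposable, and let $|X|\ge2$. We use the
following standard facts. The proofs in \cite[Ch.~1, 2]{K} apply to
superalgebras, see also \cite[3.1, 8.3]{GHS}.
\begin{itemize}
\item[(a)] If $u\in\fn_+$ and $[f_x,u]=0$ for all $x$, then $u=0$.
\item[(b)] An ideal of $\fg$ not contained in $\fh$ contains all $e_x$ and $f_x$.
\item[(c)] $\fg$ has a nondegenerate even supersymmetric invariant form
$(\cdot|\cdot)$.
\item[(d)] $\fg$ has an automorphism carrying each $\fg_\gamma$ to
$\fg_{-\gamma}$.
\end{itemize}

\subsection{Reflexions}

We follow \cite[2.1, 2.2]{GHS}, including the spelling {\sl reflexion} for an
arrow of $\cR$.

\subsubsection{}
An index $x$ is {\sl isotropic} if $p(x)=1$ and $a_{xx}=0$. The {\sl isotropic
reflexion} (odd reflection) at $x$ changes the signs of $a(x)$ and $b(x)$. For
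each $y$ with $a_{xy}\ne0$ it replaces $a(y)$, $b(y)$, $p(y)$ with
\begin{equation}\label{eq:odd}
a(y)+\frac{a_{yx}}{a_{xy}}a(x),\qquad b(y)+b(x),\qquad p(y)+1.
\end{equation}
Everything else is unchanged.

An index $x$ is {\sl reflectable} if it is isotropic, or if $a_{xx}\neq0$ and,
for all $y\ne x$, the number $2a_{xy}/a_{xx}$ is a nonpositive integer which is
even when $p(x)=1$. In the second case the reflexion at $x$ applies the usual
reflection to all $a(y)$ and $b(y)$, so it does not affect the Cartan datum.

The other generators of $\cR$ are isomorphisms of $\fh$ and rescalings of the
$a(x)$. Hence the Cartan data of a component are obtained from any one of them
by isotropic reflexions followed by a rescaling of the rows.

\begin{thm}[{\cite[3.2 and Theorem 3.3.1]{GHS}}]\label{thm:GHS}
A component of $\cR$ is admissible if and only if each of its Cartan data
satisfies the condition
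\begin{equation}\label{eq:ws}
x\text{ is reflectable and }a_{xy}=0\quad\Longrightarrow\quad a_{yx}=0.
\end{equation}
In this case, for every reflexion in the component, the identity of $\fh$
extends to an isomorphism between the contragredient superalgebras of its source
and its target.
\end{thm}

\subsubsection{}\label{sss:gram}
A symmetric $A$ is the Gram matrix of a form on $Q$, given by
$(b(x)|b(y))=a_{xy}$. By~(\ref{eq:odd}), an isotropic reflexion replaces $A$
with the Gram matrix of the new basis of $Q$. So the component is admissible.
The reflexion at $x$ also preserves indecomposability, because it can only
destroy a link between two indices that both remain linked to $x$.

\section{The isomorphism theorem}

Equivalent data define isomorphic algebras by~\ref{thm:GHS}. To prove the
converse, we identify $\fg(A',p')$ with $\fg=\fg(A,p)$ and mark with a prime
everything coming from the second presentation.

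Fix one form as in~\ref{sss:facts}(c). It is invariant under both $\fh$ and
$\fh'$. Hence it pairs $\fg_\gamma$ perfectly with $\fg_{-\gamma}$ and trivially
with the other weight spaces, and the same holds for the spaces
$\fg'_{\gamma'}$. In particular $\fg_{\ge k}^\perp=\fg_{>-k}$. From now on the
two presentations play symmetric roles.

\subsection{Commensurability}

\begin{lem}\label{lem:comm}
After twisting the second presentation by~\ref{sss:facts}(d) if necessary,
every $\fg'_{\ge m}$ contains some $\fg_{\ge k}$, and every $\fg_{\ge k}$
contains some $\fg'_{\ge m}$.
\end{lem}

\begin{proof}
Call an operator on $\fg$ {\sl finite} if it is a finite sum of operators
$v\mapsto(v|u_1)u_2$. An operator is finite if and only if it vanishes on almost
all $\fg_{[k]}$, and also if and only if it vanishes on almost all
$\fg'_{[k]}$.

Let $\pi$ be the projection onto $\fn'_+$ along $\fh'\oplus\fn'_-$. For
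$u\in\fg'_{[j]}$ the commutator $[\ad u,\pi]$ vanishes on $\fg'_{[k]}$ when
$|k|>|j|$. So $[\ad u,\pi]$ is finite for every $u\in\fg$. Therefore there is
$K\ge1$ such that $\pi$ commutes on $\fg_{\ge K}$ with all $\ad e_x$, $\ad f_x$
and $\ad h$, $h\in\fh$. The $\fg_{[k]}$ are the eigenspaces of an element of
$\fh$, so $\pi$ preserves $\fg_{[k]}$ for $k\ge K$. Thus
$$
\fg_{[k]}=V_k\oplus W_k,\qquad V_k=\fg_{[k]}\cap\fn'_+,\quad
W_k=\fg_{[k]}\cap(\fh'\oplus\fn'_-)\qquad(k\ge K).
$$
The spaces $V=\bigoplus_{k\ge K}V_k$ and $W=\bigoplus_{k\ge K}W_k$ are ideals of
$\fn_+$ with zero intersection, so $[V,W]=0$. Put
$$
J=\{u\in\fg\mid [u,W_k]=0\text{ for all large }k\}.
$$
For $k>K$ one has $[\fh,W_k]\subset W_k$, $[e_x,W_k]\subset W_{k+1}$ and
$[f_x,W_k]\subset W_{k-1}$. Hence $J$ is an ideal of $\fg$, and it contains $V$.
If $V\ne0$, then $J$ contains all $f_x$ by~\ref{sss:facts}(b), and so $W_k=0$
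for large $k$ by~\ref{sss:facts}(a). If $V=0$, we twist the second presentation.
In both cases, after increasing $K$, we have $\fg_{\ge K}\subset\fg'_{\ge0}$.
Passing to orthogonal complements, $\fg'_{>0}\subset\fg_{>-K}$.

Since $\fg'_{>-m}$ lies in the sum of $\fg'_{>0}$ and a finite dimensional
space, it lies in some $\fg_{>-k}$. Hence $\fg_{\ge k}\subset\fg'_{\ge m}$. In
the same way $\fg_{>-k}$ lies in some $\fg'_{>-m}$, which gives the second
claim.
\end{proof}

\subsection{Conjugacy of Cartan subalgebras}

\begin{prp}\label{prp:conj}
Under the normalization of~\ref{lem:comm} there are an automorphism $\phi$ of
$\fg$ and a homomorphism $\ell:Q\to Q'$ such that $\phi(\fh)=\fh'$ and
$\phi(\fg_\gamma)=\fg'_{\ell(\gamma)}$ for $\gamma\in\Delta$. Moreover,
$\ell(\gamma)$ is a positive root for almost all $\gamma\in\Delta^+$.
\end{prp}

\begin{proof}
1. Choose translation invariant total orders on $Q$ and $Q'$ that refine the
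heights. Put $F_\gamma=\bigoplus_{\delta\ge\gamma}\fg_\delta$ and
$F_{>\gamma}=\bigoplus_{\delta>\gamma}\fg_\delta$, so that
$F_\gamma^\perp=F_{>-\gamma}$. Define $F'_{\gamma'}$ and $F'_{>\gamma'}$
likewise. Let $\Fil^{\gamma'}\fg_\gamma$ and $\Fil^{>\gamma'}\fg_\gamma$ be the
images of $F_\gamma\cap F'_{\gamma'}$ and of $F_\gamma\cap F'_{>\gamma'}$ in
$F_\gamma/F_{>\gamma}=\fg_\gamma$. By~\ref{lem:comm} this filtration passes from
$\fg_\gamma$ to $0$ in finitely many steps. It is compatible with the bracket.
Its graded pieces
$$
G_{\gamma,\gamma'}=\frac{F_\gamma\cap F'_{\gamma'}}
{F_{>\gamma}\cap F'_{\gamma'}+F_\gamma\cap F'_{>\gamma'}}
$$
form a Lie superalgebra $G$. The formula is symmetric, so $G$ is also the
associated graded algebra for the filtration that $F$ induces on the spaces
$\fg'_{\gamma'}$. We call a filtered space {\sl pure} if it has only one nonzero
graded piece.

By~\ref{lem:comm} both $F_\gamma$ and $F'_{\gamma'}$ lie between $\fg_{\ge k}$
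and $\fg_{\ge k}^\perp$ for large $k$. The quotient
$\fg_{\ge k}^\perp/\fg_{\ge k}$ is finite dimensional and nondegenerate, so
$(F_\gamma\cap F'_{\gamma'})^\perp=F_{>-\gamma}+F'_{>-\gamma'}$. Intersecting
with $\fg_{-\gamma}$, we obtain
\begin{equation}\label{eq:dual}
(\Fil^{\gamma'}\fg_\gamma)^\perp\cap\fg_{-\gamma}=\Fil^{>-\gamma'}\fg_{-\gamma}.
\end{equation}

2. The line $\fg_{b(x)}$ is pure of some degree $\ell_x\in Q'$.
By~(\ref{eq:dual}) the line $\fg_{-b(x)}$ is pure of degree $-\ell_x$. Define
$\ell$ by $\ell(b(x))=\ell_x$. These lines generate $\fn_+$ and $\fn_-$, so
$\Fil^{\ell(\gamma)}\fg_\gamma=\fg_\gamma$ for all $\gamma\in\Delta$. Applying
this to $-\gamma$ and using~(\ref{eq:dual}), we get
$\Fil^{>\ell(\gamma)}\fg_\gamma=0$. Thus each root space $\fg_\gamma$ is pure of
degree $\ell(\gamma)$. By symmetry, each root space $\fg'_{\gamma'}$ is pure of
degree $\ell'(\gamma')$ for a homomorphism $\ell':Q'\to Q$. In particular, a
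nonzero bracket of two root vectors of the second presentation remains nonzero
in $G$, provided that their weights are not opposite.

3. Let us show that $\fh$ is pure of degree $0$. The elements $[e_x,f_x]$ lie in
$\Fil^0\fh$, and for $h\in\fh$ one has
$([e_x,f_x]|h)=\langle b(x),h\rangle(e_x|f_x)$. So (\ref{eq:dual}) shows that
$\Fil^{>0}\fh$ is central in $\fg$. Hence $G_{0,\gamma'}$ is central in $G$ for
$\gamma'>0$.

Suppose such a $G_{0,\gamma'}$ is nonzero. By purity it is the image of the
whole root space $\fg'_{\gamma'}$. Take $0\neq v\in\fg'_{\gamma'}$. If $\gamma'$
is not simple, then $[f'_y,v]\ne0$ for some $y$ by~\ref{sss:facts}(a). If
$\gamma'=b'(x)$, then $[e'_y,v]\ne0$ for any $y\ne x$ with $a'_{xy}\ne0$. By
step~2 this bracket survives in $G$, a contradiction. Therefore
$\Fil^{>0}\fh=0$, and $\Fil^0\fh=\fh$ by~(\ref{eq:dual}). By symmetry $\fh'$ is
pure of degree $0$ as well.

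4. All weight spaces of both presentations are now pure, and their degrees are
additive. So each presentation gives an isomorphism of Lie superalgebras
$\fg\to G$. Let $\phi$ be the first followed by the inverse of the second. It
carries $\fh$ to $\fh'$ and $\fg_\gamma$ to $\fg'_{\ell(\gamma)}$. Finally, if
the height of $\gamma$ is large, then $\fg_\gamma\subset F'_{>0}$
by~\ref{lem:comm}, so $\ell(\gamma)>0$.
\end{proof}

\subsection{Proof of Theorem A}

By~\ref{prp:conj} we may assume that $\fh=\fh'$ and that
$D=\Delta^+\setminus(\Delta')^+$ is finite. We argue by induction on $|D|$.

If $D$ is empty, the two presentations have the same positive roots, hence the
same simple roots. After renumbering, $p=p'$ and $a'(x)$ is proportional to
$a(x)$, as both span $[\fg_{b(x)},\fg_{-b(x)}]$. So $A'$ is obtained from $A$ by
rescaling the rows. Both matrices are symmetric and indecomposable, so they are
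proportional.

Otherwise $D$ contains a simple root $b(x)$. For $y\ne x$ put
$v_k=(\ad e_x)^ke_y$. Then $[f_x,v_k]=c_kv_{k-1}$, where
$$
\begin{array}{ll}
c_k=-k\bigl(a_{xy}+\frac{k-1}2a_{xx}\bigr)&\text{ if }p(x)=0,\\[3pt]
c_{2k}=ka_{xx},\quad c_{2k+1}=a_{xy}+ka_{xx}&\text{ if }p(x)=1.
\end{array}
$$
Suppose $x$ is not reflectable. Then $y$ can be chosen so that $c_k\ne0$ for all
$k\ge1$; if $a_{xx}=0$, any $y$ with $a_{xy}\ne0$ will do. Hence all
$b(y)+kb(x)$ are roots. For large $k$ they lie in $D$, which is impossible.

So $x$ is reflectable. By~\ref{thm:GHS} and~\ref{sss:gram}, the reflexion at $x$
gives a new presentation of $\fg$ with an equivalent indecomposable datum. For
$y\neq x$ it changes $b(y)$ only by a multiple of $b(x)$, so the roots that
change sign are exactly the multiples of $b(x)$. Thus $|D|$ decreases. \qed

\section{A game played by isotropic reflexions}

\subsection{The game}

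Let $\Gamma$ be a finite connected simple graph containing a triangle. Denote
its set of vertices by $Y$ and write $y\sim z$ for adjacent vertices. A
{\sl position} is an integer matrix $M=(M_{yz})_{y,z\in Y}$.

\begin{dfn}\label{dfn:game}
A vertex $y$ is {\sl open} at $M$ if $M_{yy}=0$. It is {\sl clean} if
$M_{yz}=M_{zy}=0$ for all $z\not\sim y$, including $z=y$.

If $y$ is open, the {\sl move} $M\mapsto\sigma_yM$ adds twice the row $y$ to
each row $z$ with $z\sim y$, and changes the sign of the row $y$.

A position $M$ is {\sl tame} if, at every position reachable from $M$ by moves,
all open vertices are clean.
\end{dfn}

The vertex $y$ is again open at $\sigma_yM$, and $\sigma_y\sigma_yM=M$.

\subsection{The Cartan matrix of a position}

\subsubsection{}
Assign to the edges of $\Gamma$ pairwise distinct powers of two
$S_{yz}=S_{zy}\ge4$, and put $S_{yz}=0$ for $y\not\sim z$. Let $N$ be a power of
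two exceeding twice the sum of all these numbers. Let $X=Y\times\{\pm1\}$, with
all indices odd, and define
\begin{equation}\label{eq:AM}
A(M)_{(y,\epsilon),(z,\epsilon')}=\epsilon\epsilon'S_{yz}
+N(\epsilon'M_{yz}+\epsilon M_{zy}).
\end{equation}
This matrix is symmetric and it determines $M$. Its entries with $y\sim z$ are
nonzero, so it is indecomposable. The diagonal entry at $(y,\epsilon)$ is
$2N\epsilon M_{yy}$. If $y$ is clean, then $b(y,\epsilon)$ is orthogonal to
$b(z,\epsilon')$ exactly when $z\not\sim y$.

For orientation: if $M=0$, the four indices over an edge span a Cartan matrix of
$\mathfrak{sl}(2|2)^{(1)}$.

We call the transposition of $(y,1)$ and $(y,-1)$ the {\sl swap} at $y$.

\begin{lem}\label{lem:move}
Let $y$ be clean at $M$. The isotropic reflexions at $(y,1)$ and $(y,-1)$,
followed by the swap at $y$, carry $A(M)$ to $A(\sigma_yM)$ and leave all
indices odd.
\end{lem}

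\begin{proof}
Put $\delta=b(y,1)+b(y,-1)$. The two summands are isotropic and orthogonal.
Each index over a neighbor of $y$ is affected by both reflexions, so its parity
is restored. The new simple roots are $b(z,\epsilon)+\chi_z\delta$, where
$\chi_y=-1$, $\chi_z=1$ for $z\sim y$, and $\chi_z=0$ otherwise.
By~(\ref{eq:AM}), $(\delta|b(z,\epsilon))=2N\epsilon M_{yz}$ and
$(\delta|\delta)=0$. So the new Gram matrix is $A(M')$ with
$M'_{zu}=M_{zu}+2\chi_zM_{yu}$, that is, $M'=\sigma_yM$.
\end{proof}

Conversely, isotropic reflexions can do nothing but play the game.

\begin{prp}\label{prp:game}
Let $M$ be tame.
\begin{itemize}
\item[1.] If a matrix obtained from $A(M)$ by isotropic reflexions has a zero
diagonal entry at $(z,\epsilon)$, then $z$ is open at some position reachable
from $M$.
\item[2.] If $A(M')$ is equivalent to $A(M)$, then $M'$ or $-M'$ is reachable
from $M$.
\end{itemize}
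\end{prp}

\begin{proof}
1. Let $L$ be reachable from $M$. Let $T\subset X$ be a set of indices lying
over distinct, pairwise nonadjacent vertices that are open at $L$. These
vertices are clean, so the roots $b(x)$, $x\in T$, are isotropic and pairwise
orthogonal. Reflexions at such roots commute. Denote by $A(L,T)$ the result of
applying all of them to $A(L)$. Its simple roots are $-b(x)$ for $x\in T$, and
$$
b(z,\epsilon)+\sum_{(y,\epsilon')\in T,\ y\sim z}b(y,\epsilon')
\qquad\text{for }(z,\epsilon)\notin T.
$$
If the sum is nonempty, the square of this root is congruent to
$2\epsilon\sum\epsilon'S_{yz}$ modulo $2N$. A signed sum of distinct powers of
two is nonzero, so by the choice of $N$ this square is not divisible by $2N$.
Otherwise the root is $\pm b(z,\epsilon)$, with square $2N\epsilon L_{zz}$.

So a zero diagonal entry can occur at $(z,\epsilon)$ only if $z$ is open at $L$
and has no neighbor under $T$. There are three possibilities for the reflexion
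at such an index. If $(z,\epsilon)\in T$, it removes this index from $T$. If $T$
has no index over $z$, it adds $(z,\epsilon)$ to $T$. If $(z,-\epsilon)\in T$,
then by~\ref{lem:move} it gives $A(\sigma_zL,T\setminus\{(z,-\epsilon)\})$ up to
the swap at $z$. In the last case the other vertices under $T$ stay open,
because $\sigma_z$ does not change their rows.

Hence, up to swaps, isotropic reflexions applied to $A(M)$ produce only the
matrices $A(L,T)$. This proves the first claim.

2. Renumbering and scaling commute with reflexions. So $A(M')$ is obtained from
some $A(L,T)$ by a renumbering and multiplication by a scalar $c$.

Let $s$ be the smallest nonzero $S_{yz}$. For any position the entries
of~(\ref{eq:AM}) generate the group $s\bZ$: they lie in it, one of them is an
odd multiple of $s$, and two of them add up to $2s$. This group does not depend
on the basis of $Q$. Therefore $c=\pm1$. The diagonal of $A(M')$ is divisible by
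$2N$, so $T=\emptyset$.

Modulo $N$, the nonzero entries in the row $(y,\epsilon)$ of~(\ref{eq:AM}) are
the $\pm S_{yz}$ with $z\sim y$. They determine the set of edges at $y$, hence
$y$ itself. So the renumbering has the form
$(y,\epsilon)\mapsto(y,\tau_y\epsilon)$, where $c\tau_y\tau_z=1$ whenever
$y\sim z$. Multiplying over a triangle gives $c=1$. Then $\tau_y=\tau$ is
constant, and $M'=\tau L$.
\end{proof}

\section{Diophantine equations in the game}

\subsection{Overview}

Let $P\subset\bZ^2$ be recursively enumerable. Denote by $\approx$ the
equivalence relation on $\bZ$ generated by the pairs $(n,n')$ such that
$(u,n),(u,n')\in P$ for some $u$. The goal of this section is the following
result.

\begin{prp}\label{prp:machine}
There exist a graph $\Gamma$, a vertex $y_*$ and positions $M_n$, $n\in\bZ$,
depending affinely on $n$, with the following properties.
\begin{itemize}
\item[1.] Each $M_n$ is tame.
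\item[2.] $M_{n'}$ is reachable from $M_n$ if and only if $n\approx n'$, and
$-M_{n'}$ is never reachable from $M_n$.
\item[3.] $y_*$ is open at some position reachable from $M_n$ if and only if
$(u,n)\in P$ for some $u$.
\end{itemize}
\end{prp}

Informally, a position stores a point of $\bZ^2$. One coordinate can be changed
freely while the other is frozen. The two coordinates can exchange these roles
only at points of $P$.

\subsubsection{The equations}\label{sss:equations}
By the theorem of Davis, Putnam, Robinson and Matiyasevich~\cite{Ma}, $P$ is the
projection to the first two coordinates of the set of integer zeros of an
integer polynomial.

Following Skolem, introduce an unknown for each intermediate sum and product.
Replace each equation $uv=w$ with $z=u+v$ and $z^2-u^2-v^2=2w$, where $z$ is a
new unknown. Add a new unknown, to be called $t_3$, and the equation
$t_2^2=t_3$. Finally, for each unknown $u$ introduced so far, add an unknown
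$u'$ and the equation $u'=5u$. We get integer polynomials
$g_2,\dots,g_{m-1}$ in $t=(t_1,\dots,t_k)$, $m\ge3$, whose common integer zeros
we call {\sl solutions}, such that
\begin{itemize}
\item[(a)] $P$ is the set of pairs $(t_1,t_2)$ for the solutions $t$;
\item[(b)] each $g_j$ is a linear combination of $1$, the $t_i$ and the $t_i^2$,
and $g_2=t_2^2-t_3$;
\item[(c)] two distinct solutions differ by at least $5$ in some coordinate.
\end{itemize}
Let $\be_0,\dots,\be_m$ be the standard basis of $\bZ^{m+1}$. We write $v(j)$
for the $j$th coordinate of a vector $v$. Define $g(t)$ and the vectors
$q_i,l_i\in\bZ^{m+1}$ by
$$
g(t)=t_1\be_1+\sum_{j=2}^{m-1}g_j(t)\be_j+t_2\be_m
=g(0)+\sum_{i=1}^k(q_it_i^2+l_it_i).
$$

\subsubsection{The graph}\label{sss:graph}
The vertices of $\Gamma$ are the {\sl gates} $y_1,\dots,y_m$, the {\sl switch}
$w$, and pairs $c_i,d_i$ ($0\le i\le k$) called {\sl counters}. Each gate is
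adjacent to all other vertices, $c_i$ is adjacent to $d_i$, and there are no
further edges. The switch and the counters form the {\sl bank}. We put
$y_*=y_m$.

We only use positions in which all columns indexed by the bank coincide. Moves
preserve this property. So a row can be written as a vector in $\bZ^{m+1}$,
where the coordinate $0$ stands for the bank columns and the coordinate $j\ge1$
for the column $y_j$. A bank vertex is open if the coordinate $0$ of its row
vanishes. The gate $y_j$ is open if the coordinate $j$ of its row vanishes, and
then it is automatically clean.

\subsection{Counters}\label{ss:counters}

To {\sl advance} a counter $c,d$ by $t\in\bZ$ means to make $|t|$ alternating
moves at its vertices, starting with $c$ if $t>0$ and with $d$ if $t<0$. Suppose
the rows of $c,d$ are $\lambda,\mu$. Induction on $|t|$ shows that they become
\begin{equation}\label{eq:rows}
\lambda+t(\lambda+\mu),\qquad\mu-t(\lambda+\mu),
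\end{equation}
in this order for even $t$ and in the opposite order for odd $t$, and that every
gate row increases by
\begin{equation}\label{eq:shift}
(\lambda+\mu)t^2+(\lambda-\mu)t.
\end{equation}
The remaining rows do not change. Moves in different counters and at the switch
commute. So any sequence of bank moves amounts to advancing each counter by some
integer and making $\nu\in\{0,1\}$ moves at the switch.

\subsection{Gates}

\subsubsection{}
Define $\Theta_0,\dots,\Theta_m\in\{0,2\}^{m+1}$ by the conditions
$$
\begin{array}{lcl}
\Theta_r(0)=0&\Longleftrightarrow&r\in\{0,m\},\\
\Theta_r(1)=0&\Longleftrightarrow&r\in\{0,1\},\\
\Theta_r(j)=2&\Longleftrightarrow&r\in\{j-1,j\}\qquad(2\le j\le m).
\end{array}
$$
Thus $\Theta_0=0$ and $\Theta:=\Theta_m=2\be_1+2\be_m$. For $1\le j\le m$ put
$\beta_j=(\Theta_j-\Theta_{j-1})/2$ and
$$
H_{r,j}=\begin{cases}
\beta_j+\Theta_r-\Theta_{j-1}&\text{if }r<j,\\
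-\beta_j+\Theta_r-\Theta_j&\text{if }r\ge j.
\end{cases}
$$
We think of $H_{r,j}$ as the row of $y_j$ at {\sl stage} $r$. Since
$H_{r-1,r}=\beta_r$, the move at $y_r$ carries stage $r-1$ to stage $r$ and adds
$\Theta_r-\Theta_{r-1}$ to each bank row. Moreover,
\begin{equation}\label{eq:diag}
H_{r,j}(j)=\Theta_r(j)-\Theta_j(j)=\begin{cases}
0&\text{if }j\in\{r,r+1\},\\ \pm2&\text{otherwise.}
\end{cases}
\end{equation}

\begin{dfn}\label{dfn:station}
Let $U\in4\bZ^{m+1}$ and $U(0)=0$. A position is a {\sl left station} with
{\sl defect} $U$ if the row of each $y_j$ is $H_{0,j}+U$, and each bank row lies
in $2\bZ^{m+1}$ and vanishes at the coordinate $0$. A {\sl right station} is
defined in the same way, with $H_{m,j}+U$.
\end{dfn}

At a station all bank vertices are clean, and a bank move leads to a station on
the same side. The set of positions obtained from a station by bank moves will
be called its {\sl orbit}. By~(\ref{eq:diag}) no position is both a left and a
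right station.

\begin{lem}\label{lem:gates}
At a left station with defect $U$ the only gate that can be open is $y_1$. If
one moves at $y_1$ and never undoes the last move, the moves are forced to be
$y_1,y_2,\dots$ in this order, and no bank vertex is open until all $m$ of them
have been made.
\begin{itemize}
\item[1.] If $U\ne0$, the sequence reaches a dead end and $y_m$ is never open.
\item[2.] If $U=0$, it leads to a right station with defect $0$, and each bank
row increases by $\Theta$.
\end{itemize}
The same holds starting from a right station, with the gates in the opposite
order and $-\Theta$ in place of $\Theta$.
\end{lem}

\begin{proof}
Moves act linearly on the rows. So after the moves at $y_1,\dots,y_r$ the row of
$y_j$ is $H_{r,j}+\kappa_{rj}U$, where $\kappa_{rj}\in\bZ$ and $\kappa_{rj}=3^r$
for $j>r$. Each bank row has increased by $\Theta_r+(3^r-1)U$, so its coordinate
$0$ equals $2$ when $0<r<m$. Since $U$ is divisible by $4$,
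formula~(\ref{eq:diag}) shows that only the gates $y_r$ and $y_{r+1}$ can be
open. The gate $y_{r+1}$ is open exactly when $U(r+1)=0$.

Starting from a right station, the coefficient of $U$ at stage $r$ is $3^{m-r}$
for $j\le r$, and the argument is the same.
\end{proof}

In the case $U=0$ we call this sequence of $m$ moves a {\sl crossing}.

\subsection{Proof of Proposition~\ref{prp:machine}}

\subsubsection{Left orbits}\label{sss:left}
We use stations of two types. Put
$$
(\xi,\eta)=(-4\be_1,-4\be_m)\ \text{ in type }\I,\qquad
(\xi,\eta)=(-4\be_m,-4\be_1)\ \text{ in type }\II.
$$
In both types $\xi+\eta=-2\Theta$. For a type $\iota$ and $u,n\in\bZ$, let
$L_\iota(u,n)$ be the left station with defect $16(g(0)-u\be_1-n\be_m)$ and the
following bank rows, where $1\le i\le k$:
$$
c_0:\ \xi,\qquad d_0:\ -\xi,\qquad w:\ \eta,\qquad
c_i:\ 8(q_i+l_i),\qquad d_i:\ 8(q_i-l_i).
$$
Set $M_n=L_\I(0,n)$.

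Starting from $L_\iota(u,n)$, advance the counters by $t_0,t_1,\dots,t_k$ and
make $\nu$ moves at the switch. By~(\ref{eq:shift}) the defect becomes
\begin{equation}\label{eq:left}
16(g(t)-u\be_1-n\be_m)+2t_0\xi+2\nu\eta.
\end{equation}
Advancing the counter $0$ by $2$ restores its rows. This replaces $u$ with $u+1$
in type $\I$, and $n$ with $n+1$ in type $\II$. So the orbit $\cO_\I(n)$ of
$L_\I(u,n)$ does not depend on $u$, and the orbit $\cO_\II(u)$ of $L_\II(u,n)$
does not depend on $n$.

For a solution $t$, let $Z_\iota(t)$ be obtained from $L_\iota(t_1,t_2)$ by
advancing the counters $1,\dots,k$ by $t_1,\dots,t_k$. It has defect $0$.
Conversely, if~(\ref{eq:left}) vanishes, then reduction modulo $16$ shows that
$t_0$ is even and $\nu=0$, and the coordinates $2,\dots,m-1$ show that $t$ is a
solution. Hence the stations of defect $0$ in $\cO_\I(n)$ are the $Z_\I(t)$ with
$t_2=n$, and those in $\cO_\II(u)$ are the $Z_\II(t)$ with $t_1=u$.

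\subsubsection{Right orbits}\label{sss:right}
Let $Z^*_\iota(t)$ be the right station obtained from $Z_\iota(t)$ by crossing.
We claim that the stations of defect $0$ in the orbit of $Z^*_\I(t)$ are exactly
$Z^*_\I(t)$ and $Z^*_\II(t)$.

Starting from $Z^*_\I(t)$, advance the counter $0$ by $s_0$, make the moves that
take the counter $i\ge1$ from $t_i$ to $t_i+s_i$, and make $\nu$ moves at the
switch. Put $s=(s_1,\dots,s_k)$ and $\omega=\sum_{i=0}^ks_i^2$. The crossing has
added $\Theta$ to every bank row. By linearity and~(\ref{eq:shift}) the defect
is
$$
16\bigl(g(t+s)-g(t)\bigr)+2s_0\xi+2\nu\eta+2(\omega+\nu)\Theta.
$$
It vanishes if and only if $t+s$ is a solution and
\begin{equation}\label{eq:right}
4s_2+\omega=\nu,\qquad 4s_1+\omega+\nu=2s_0.
\end{equation}
These two equations come from the coordinates $m$ and $1$. The first one gives
$(s_2+2)^2+\sum_{i\ne2}s_i^2\le5$, so $|s_i|\le4$ for all $i$. Then $s=0$
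by~\ref{sss:equations}(c), and (\ref{eq:right}) reduces to $s_0=\nu$.

If $s_0=\nu=0$, we are at $Z^*_\I(t)$. If $s_0=\nu=1$, we have moved at $c_0$
and $w$. Since $\xi+\eta=-2\Theta$, the rows of $c_0,d_0,w$ have changed as
follows:
$$
(\xi+\Theta,\ -\xi+\Theta,\ \eta+\Theta)\ \longmapsto\
(\eta+\Theta,\ -\eta+\Theta,\ \xi+\Theta).
$$
All other rows are as before. This position is $Z^*_\II(t)$, which proves the
claim.

\subsubsection{Reachable positions}
By~\ref{lem:gates}, one can leave an orbit only along a dead end or by a
crossing. By~\ref{sss:left} and~\ref{sss:right}, each solution $t$ joins
$\cO_\I(t_2)$ to $\cO_\II(t_1)$ through a right orbit, and these orbits have no
other crossings. Therefore the left stations reachable from $M_n$ are exactly
the elements of the orbits
$$
\cO_\I(n'')\ \text{ with }n''\approx n,\qquad
\cO_\II(u)\ \text{ with }(u,n'')\in P\text{ for some }n''\approx n.
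$$

At a reachable position, a bank vertex is open only if the position is one of
the stations just described, left or right. There it is clean. This proves
claim~1.

If no $(u,n)$ lies in $P$, then $\cO_\I(n)$ contains no station of defect $0$,
so $y_m$ never opens. Otherwise $y_m$ opens during a crossing. This proves
claim~3.

If $n'\approx n$, then $M_{n'}\in\cO_\I(n')$ is reachable. Conversely, let
$M_{n'}$ be reachable. The row of the switch shows that it lies in an orbit of
type $\I$. So it is obtained by bank moves from $L_\I(0,n'')$ for some
$n''\approx n$, with $\nu=0$. Since $g_2=t_2^2-t_3$, formula~(\ref{eq:rows})
shows that the rows of $c_2,d_2$ then have coordinate $2$ equal to
$8(1\pm t_2)$. Hence $t_2=0$, and the coordinate $m$ of~(\ref{eq:left}) gives
$n'=n''$.

Finally, at every reachable station the sum of the rows of $c_2$ and $d_2$ has
coordinate $2$ equal to $16$. At $-M_{n'}$ the bank is open and this number is
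$-16$. So $-M_{n'}$ is not reachable. This proves claim~2. \qed

\section{Undecidability}

\subsection{Proof of Theorem B}

Apply~\ref{prp:machine} to $P=R$. Then $\approx$ coincides with $R$.
By~(\ref{eq:AM}), $A(M_n)=A+nB$ for symmetric integer matrices $A$ and $B$, and
these matrices $A+nB$ are indecomposable.

If $(n,n')\in R$, then $M_{n'}$ is reachable from the tame position $M_n$. So
$A(M_n)$ and $A(M_{n'})$ are equivalent by~\ref{lem:move}, and the algebras are
isomorphic. Conversely, if the algebras are isomorphic, then the matrices are
equivalent by Theorem~A. By~\ref{prp:game}(2) one of $\pm M_{n'}$ is reachable
from $M_n$, and $(n,n')\in R$ by~\ref{prp:machine}(2). \qed

\subsection{Proof of the Corollary}

Let $E$ be a recursively enumerable set which is not recursive, and let
$n_0\in E$. Let $R$ be the relation whose classes are $E$ and singletons, and
put $A_*=A+n_0B$. Then $\fg(A+nB)\cong\fg(A_*)$ exactly when $n\in E$. This
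gives claim~1. Claim~3 follows, since a computable bound would reduce
equivalence to a finite search.

For claim~2, number the finite presentations effectively by the integers. By
Tietze's theorem, isomorphism of the groups is a recursively enumerable
relation, so Theorem~B applies. \qed

\subsection{Proof of Theorem C}

Apply~\ref{prp:machine} to $P=\bZ\times E$ and put $x_*=(y_*,1)\in X$. Enlarge
$A(M_n)$ by two even indices $x_1,x_2$. The only nonzero entries in the new rows
and columns are
$$
a_{x_*x_1}=a_{x_1x_*}=1,\qquad a_{x_2x_*}=1.
$$
This defines $(\hat A+n\hat B,p)$. The new indices are even with zero diagonal
entries, so they are not reflectable. By~(\ref{eq:odd}), an isotropic reflexion
at $x\in X\setminus\{x_*\}$ acts on the block $X\times X$ as before, and it
changes neither the new rows and columns nor the parities of $x_1,x_2$. So, as
long as only such reflexions are applied, condition~(\ref{eq:ws}) can fail only
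for the pair $(x_*,x_2)$. It fails exactly when $x_*$ is reflectable.

Let $n\in E$. Take a shortest sequence of moves from $M_n$ to a position at
which $y_*$ is open. It contains no move at $y_*$. By~\ref{lem:move} it is
realized, up to swaps away from $y_*$, by isotropic reflexions at indices other
than $x_*$. At the end $x_*$ is isotropic. By~\ref{thm:GHS} the component is not
admissible.

Let $n\notin E$. By~\ref{prp:machine}(3) and~\ref{prp:game}(1), the entry
$a_{x_*x_*}$ never becomes zero. So every sequence of isotropic reflexions
avoids $x_*$. All entries of the block $X\times X$ remain divisible by $4$.
Hence $2a_{x_*x_1}/a_{x_*x_*}=2/a_{x_*x_*}$ is never an integer, and $x_*$ is
never reflectable. Condition~(\ref{eq:ws}) is not affected by rescaling the
rows, so it holds throughout the component. By~\ref{thm:GHS} the component is
admissible. \qed

\section{Short glossary}

$$
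\begin{array}{lcl}
\text{admissible component}&&\ref{thm:GHS}\\
\text{bank, counter, gate, switch}&&\ref{sss:graph}\\
\text{clean, open (vertex)}&&\ref{dfn:game}\\
\text{crossing}&&\text{after }\ref{lem:gates}\\
\text{defect, station}&&\ref{dfn:station}\\
\text{move, tame position}&&\ref{dfn:game}\\
\text{orbit}&&\text{after }\ref{dfn:station}\\
\text{solution}&&\ref{sss:equations}
\end{array}
$$

\end{document}
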